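\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathbb C}}
\def\Fq{{\mathbb F}_q}
\def\mm{{\mathsf m}}
\def\he{\mathscr{H}}
\def\fl{{\mathrm{fl}}}
\def\asc{{\mathrm{asc}}}
\def\inv{{\mathrm{inv}}}
\def\tr{{\mathrm{tr}}}
\def\nn{{\mathfrak n}}
\def\cS{{\mathcal S}}

\title[Hessenberg varieties and additive characters]{Counting points on
Hessenberg varieties with additive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the formula of Abreu, Nigro and Ram for the number
of points on an arbitrary Hessenberg variety over a finite field. The modular
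law is replaced by two character sums. The first bounds the dimension of the
space spanned by the point counts, and the second recovers the chromatic
quasisymmetric function from them.
\end{abstract}
\maketitle

\section{Hessenberg varieties}
Fix a positive integer $n$ and a finite field $\Fq$, and write
$[n]=\{1,\ldots,n\}$. A map $\mm:[n]\to[n]$ is a \emph{Hessenberg function} if
$\mm(1)\leq\cdots\leq\mm(n)$ and $\mm(i)\geq i$ for all $i$. Together with a
linear operator $T$ on $\Fq^n$, it determines the \emph{Hessenberg variety}
\[
  \he(\mm,T):=\{V : TV_i\subseteq V_{\mm(i)}\text{ for all } i\in[n]\},
\]
where $V=(V_1\subset\cdots\subset V_n)$ runs over the complete flags in $\Fq^n$.

The study of these varieties began with De Mari, Procesi and Shayman
\cite{DPS}. Tymoczko \cite{Tym} paved them by affine spaces over the complex
numbers, and Brosnan and Chow \cite{BC} expressed their Betti numbers, for
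regular operators, through the chromatic quasisymmetric function of Shareshian
and Wachs \cite{SW}. Abreu, Nigro and Ram \cite{ANR} showed that the same
function gives $|\he(\mm,T)|$ for every $T$, whether or not its characteristic
polynomial splits. The purpose of this note is to simplify the proof of their
formula.

Let $G(\mm)$ be the graph on $[n]$ in which two vertices $i<j$ are adjacent
when $j\leq\mm(i)$. Its \emph{chromatic quasisymmetric function} is
\[
  X_{G(\mm)}(x;t):=\sum_\kappa t^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]
Here $\kappa$ runs over the proper colorings of $G(\mm)$ by positive integers,
and $\asc(\kappa)$ counts the edges $\{i,j\}$ with $i<j$ and
$\kappa(i)<\kappa(j)$. We write $m_\lambda$, $e_\lambda$ and $h_\lambda$ for the
monomial, elementary and complete homogeneous bases of the symmetric functions
over $\CC$. The involution $\omega$ and the bilinear Hall scalar product are
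determined by $\omega e_\lambda=h_\lambda$ and
$\langle m_\lambda,h_\mu\rangle=\delta_{\lambda\mu}$. Finally, $F_T(x)$ is the
generating function for the $T$-invariant partial flags
(Definition~\ref{def:F}).

\begin{theorem}[{\cite[Thm.~1.1]{ANR}}]\label{thm:main}
For every Hessenberg function $\mm$ and every linear operator $T$ on $\Fq^n$,
\[
  |\he(\mm,T)|=\langle F_T(x),\,\omega X_{G(\mm)}(x;q)\rangle .
\]
\end{theorem}

The proof in \cite{ANR} verifies that the point counts obey a system of
three-term relations called the modular law. It then invokes the work of Abreu
and Nigro \cite{AN}, which uses two further facts: $X_{G(\mm)}$ obeys the same
relations, and these suffice to reduce any $\mm$ to the case where $G(\mm)$ is a
disjoint union of cliques. The proof below needs none of these three steps. We
regard $|\he(\mm,T)|$ as a function of $T$ and show that these functions span a
space of dimension at most $p(n)$, the number of partitions of $n$
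(Lemma~\ref{lem:dim}). We then write down a linear map, independent of $\mm$,
that sends each of them to the corresponding $X_{G(\mm)}(x;q)$
(Lemma~\ref{lem:sum}). The theorem follows by comparing dimensions. We use only
the orthogonality of additive characters, Gaussian elimination, the Jordan form
of a nilpotent matrix and the linear independence of the $e_\lambda$. Even the
symmetry of $X_{G(\mm)}$ is obtained along the way.

Both lemmas have antecedents. The Fourier transform on a finite Lie algebra goes
back to Springer \cite{Spr}. Precup and Sommers \cite{PS} used its
sheaf-theoretic version to pass from Hessenberg varieties to the nilpotent cone
(see also Brosnan, Hong and Lee \cite{BHL}), and Lemma~\ref{lem:dim} is an
elementary form of that idea. On the nilpotent side, Gagnon \cite{Gag} related
the resulting flag counts to $X_{G(\mm)}$ by Hopf algebra methods; see also
Bardestani, Mallahi-Karai, Ram and Salmasian \cite{BMRS}. The characters in
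Lemma~\ref{lem:sum} are additive versions of those defining the degenerate
Gelfand--Graev representations (Zelevinsky \cite{Zel}), and the sorting of
colorings in its proof is the one behind the quasisymmetric expansion in
\cite[Thm.~3.1]{SW}. The closest argument we know is that of Zhang
\cite[Prop.~5.30.1]{Zha}, who reduces certain Hecke traces to numbers of
invariant partial flags and then identifies the coefficients by means of such
characters. Our contribution is to apply the characters directly to the point
counts, and to observe that a dimension count then makes any reduction procedure
unnecessary.

Section~\ref{sec:flags} defines $F_T(x)$ and treats unions of cliques.
Section~\ref{sec:main} contains the two lemmas, the proof of
Theorem~\ref{thm:main} and two consequences of the argument.

\section{Invariant flag generating functions}\label{sec:flags}
Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ be a partition of $n$. We denote
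by $\fl_\lambda(T)$ the number of chains
$0=W_0\subset W_1\subset\cdots\subset W_\ell=\Fq^n$ of $T$-invariant subspaces
with $\dim W_r/W_{r-1}=\lambda_r$ for all $r$.

\begin{definition}[Ram \cite{Ram}]\label{def:F}
The \emph{invariant flag generating function} of $T$ is
\[
  F_T(x):=\sum_{\lambda\vdash n}\fl_\lambda(T)\,m_\lambda .
\]
\end{definition}

Thus $\langle F_T,h_\lambda\rangle=\fl_\lambda(T)$, and this is the only
property of $F_T$ that we use. Ram \cite[Prop.~2.11]{Ram} has expressed $F_T$
through modified Hall--Littlewood polynomials. That expression is substituted
into Theorem~\ref{thm:main} in the applications given in \cite{ANR}, but it has
no role in the proof.

Put $[r]_q!=\prod_{j=1}^r(1+q+\cdots+q^{j-1})$ and
$[\lambda]_q!=\prod_r[\lambda_r]_q!$. The following standard computation is the
one step that our proof shares with \cite{ANR}.

\begin{example}\label{eg:cliques}
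Cut $[n]$ into consecutive intervals of sizes $\lambda_1,\ldots,\lambda_\ell$,
and let the Hessenberg function $k_\lambda$ send each integer to the largest
element of its interval. A complete flag lies in $\he(k_\lambda,T)$ exactly when
its members of dimensions $\lambda_1,\lambda_1+\lambda_2,\ldots$ are
$T$-invariant. Each chain counted by $\fl_\lambda(T)$ can be completed in
$[\lambda]_q!$ ways, so
\begin{equation}\label{eq:cliqueflags}
  |\he(k_\lambda,T)|=[\lambda]_q!\,\fl_\lambda(T).
\end{equation}
The graph $G(k_\lambda)$ is the disjoint union of the cliques on these
intervals. To color a clique of size $r$ properly, one chooses $r$ distinct
colors and an ordering of them, and the sum of $q^{\asc}$ over the orderings is
$[r]_q!$. Hence
\begin{equation}\label{eq:cliquecolors}
  X_{G(k_\lambda)}(x;q)=[\lambda]_q!\,e_\lambda .
\end{equation}
\end{example}

\section{The main result}\label{sec:main}
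We identify operators on $\Fq^n$ with elements of the space $M$ of $n\times n$
matrices over $\Fq$. For a Hessenberg function $\mm$, define $f_\mm:M\to\CC$ by
$f_\mm(T):=|\he(\mm,T)|$. Let $\cS$ be the complex vector space spanned by the
$f_\mm$.

For a complete flag $V$, the set
\[
  H(V):=\{T\in M: TV_i\subseteq V_{\mm(i)}\text{ for all }i\in[n]\}
\]
is a linear subspace of $M$, and $f_\mm$ is the sum of the indicator functions
of these subspaces. Fix a nontrivial additive character
$\psi:\Fq\to\CC^\times$, and let $\phi$ be a linear form on $M$. The sum of
$\psi\circ\phi$ over a subspace equals the cardinality of that subspace if
$\phi$ vanishes on it, and is zero otherwise. For every subspace $L\subseteq M$
we therefore have
\begin{equation}\label{eq:key}
  \sum_{T\in L}f_\mm(T)\,\psi(\phi(T))
  =\sum_{V:\ \phi(L\cap H(V))=0}|L\cap H(V)|.
\end{equation}
Each of the two lemmas is an application of this identity.

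\begin{lemma}\label{lem:dim}
We have $\dim\cS\leq p(n)$.
\end{lemma}
\begin{proof}
Consider the Fourier transform $\hat f(N):=\sum_{T\in M}f(T)\psi(\tr(NT))$ of
functions on $M$. It is injective, by Fourier inversion on the finite abelian
group $M$. Since $f_\mm$ is invariant under conjugation, so is $\hat f_\mm$.

Suppose $\hat f_\mm(N)\neq0$. By \eqref{eq:key} with $L=M$, there is a flag $V$
such that $\tr(NT)=0$ for all $T\in H(V)$. In a basis adapted to $V$, the space
$H(V)$ contains every upper triangular matrix, because $\mm(i)\geq i$. Hence $N$
is strictly upper triangular in that basis, and so it is nilpotent.

The Fourier transform thus embeds $\cS$ in the space of conjugation-invariant
functions supported on nilpotent matrices. By the Jordan form, the latter space
has dimension $p(n)$.
\end{proof}

Let $\nn\subset M$ be the space of strictly upper triangular matrices. For a
sequence $c=(c_1\geq\cdots\geq c_n)$ of positive integers, put
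$x_c:=x_{c_1}\cdots x_{c_n}$ and
\[
  \phi_c(T):=\sum_{a:\ c_a=c_{a+1}}T_{a,a+1}.
\]
Summing over all such $c$, we define a linear map $\Phi$ from $\cS$ to formal
power series by
\[
  \Phi(f):=q^{-\binom n2}\sum_c x_c\sum_{T\in\nn}f(T)\,\psi(\phi_c(T)).
\]

To evaluate $\Phi$ we recall the Bruhat decomposition. Let $v_1,\ldots,v_n$ be
the standard basis of $\Fq^n$. For $\sigma\in\mathfrak S_n$, let $V^\sigma$ be
the flag with $V^\sigma_i=\operatorname{span}\{v_a:\sigma(a)\leq i\}$, and let
$\inv(\sigma)$ be the number of pairs $a<b$ with $\sigma(a)>\sigma(b)$. By
Gaussian elimination, every complete flag is uniquely of the form $gV^\sigma$,
where $g$ is upper unitriangular and its entries $g_{ab}$ with $a<b$ vanish
unless $\sigma(a)>\sigma(b)$. In particular, each $\sigma$ occurs for exactly
$q^{\inv(\sigma)}$ flags.

\begin{lemma}\label{lem:sum}
For every Hessenberg function $\mm$, we have $\Phi(f_\mm)=X_{G(\mm)}(x;q)$.
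\end{lemma}
\begin{proof}
We apply \eqref{eq:key} with $L=\nn$ and $\phi=\phi_c$. If $g$ is upper
unitriangular, then conjugation by $g$ carries $\nn\cap H(V^\sigma)$ onto
$\nn\cap H(gV^\sigma)$, and it leaves the entries $T_{a,a+1}$ of any $T\in\nn$
unchanged. So the $q^{\inv(\sigma)}$ flags belonging to $\sigma$ all contribute
as $V^\sigma$ does.

Since $\mm$ is weakly increasing, $T$ lies in $H(V^\sigma)$ if and only if
$Tv_b\in V^\sigma_{\mm(\sigma(b))}$ for all $b$. Hence $\nn\cap H(V^\sigma)$ is
spanned by the matrix units $E_{ab}$ with $a<b$ and
$\sigma(a)\leq\mm(\sigma(b))$. The form $\phi_c$ vanishes on this space exactly
when
\begin{equation}\label{eq:adm}
  \sigma(a)>\mm(\sigma(a+1))\quad\text{whenever } c_a=c_{a+1}.
\end{equation}
Every pair $a<b$ satisfies at least one of the inequalities
$\sigma(a)>\sigma(b)$ and $\sigma(a)\leq\mm(\sigma(b))$. Let $d(\sigma)$ be the
number of pairs satisfying both. Then
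$\inv(\sigma)+\dim(\nn\cap H(V^\sigma))=\binom n2+d(\sigma)$, and \eqref{eq:key}
gives
\[
  \Phi(f_\mm)=\sum_{(c,\sigma)\text{ satisfying \eqref{eq:adm}}}q^{d(\sigma)}x_c .
\]

It remains to recognize these pairs $(c,\sigma)$ as proper colorings. Given a
proper coloring $\kappa$, list the vertices as $\sigma(1),\ldots,\sigma(n)$ by
decreasing color, breaking ties by decreasing label, and put
$c_a=\kappa(\sigma(a))$. Vertices of equal color are not adjacent, so
\eqref{eq:adm} holds. Conversely, if \eqref{eq:adm} holds and $c_a=c_b$ with
$a<b$, then $\sigma(a)\geq\sigma(b-1)>\mm(\sigma(b))$. So
$\kappa(\sigma(a)):=c_a$ defines a proper coloring, whose list is $\sigma$.
Under this bijection $x_c=x_{\kappa(1)}\cdots x_{\kappa(n)}$. Moreover,
$d(\sigma)$ counts the edges $\{i,j\}$ with $i<j$ for which $j$ is listed before
$i$. For an edge this means $\kappa(j)>\kappa(i)$, so $d(\sigma)=\asc(\kappa)$.
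\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cliqueflags}, the function $\fl_\lambda$ lies in $\cS$, and by
Lemma~\ref{lem:sum} and \eqref{eq:cliquecolors} we have
$\Phi(\fl_\lambda)=e_\lambda$. The $p(n)$ functions $\fl_\lambda$ are therefore
linearly independent, and by Lemma~\ref{lem:dim} they form a basis of $\cS$.
Write $f_\mm=\sum_\lambda a_\lambda\fl_\lambda$. Applying $\Phi$ gives
$X_{G(\mm)}(x;q)=\sum_\lambda a_\lambda e_\lambda$. Hence, for every $T$,
\[
  \langle F_T,\omega X_{G(\mm)}(x;q)\rangle
  =\sum_\lambda a_\lambda\langle F_T,h_\lambda\rangle
  =\sum_\lambda a_\lambda\fl_\lambda(T)=|\he(\mm,T)|.\qedhere
\]
\end{proof}

\begin{example}
Let $n=3$ and $(\mm(1),\mm(2),\mm(3))=(2,3,3)$, so that the only condition is
$TV_1\subseteq V_2$. An invariant plane $V_2$ admits $1+q$ lines $V_1$, and any
other plane admits one. Thus $f_\mm=(1+q+q^2)\fl_{(3)}+q\,\fl_{(2,1)}$. On
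matrices in $\nn$ of rank $0$, $1$ and $2$, the function $\fl_{(2,1)}$ takes the
values $1+q+q^2$, $1+q$ and $1$. The inner sum in the definition of
$\Phi(f_\mm)$ is then $q^3(1+4q+q^2)$, $q^4$ or $0$, according as $c$ has three,
two or one distinct entries. So
\[
  \Phi(f_\mm)=(1+4q+q^2)\,m_{(1,1,1)}+q\,m_{(2,1)}
  =(1+q+q^2)\,e_{(3)}+q\,e_{(2,1)},
\]
which is the chromatic quasisymmetric function of the path on three vertices,
evaluated at $t=q$.
\end{example}

The proof shows that $\Phi$ is an isomorphism from $\cS$ onto the space of
symmetric functions of degree $n$. We record two consequences, the first of
which is due to Shareshian and Wachs \cite{SW}.

\begin{corollary}
The series $X_{G(\mm)}(x;t)$ is symmetric in the variables $x_i$.
\end{corollary}
\begin{proof}
Its coefficients are polynomials in $t$, and it is symmetric whenever $t$ is a
prime power.
\end{proof}

\begin{corollary}
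Let $b_\mm$ be complex numbers indexed by the Hessenberg functions on $[n]$. The
following are equivalent.
\begin{enumerate}
\item $\sum_\mm b_\mm|\he(\mm,T)|=0$ for every operator $T$ on $\Fq^n$.
\item $\sum_\mm b_\mm|\he(\mm,T)|=0$ for every nilpotent operator $T$ on $\Fq^n$.
\item $\sum_\mm b_\mm X_{G(\mm)}(x;q)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2). Since $\Phi(f)$ depends only on the values of $f$ on
$\nn$, (2) implies (3). Since $\Phi$ is injective, (3) implies (1).
\end{proof}

In particular, the modular law for the point counts is equivalent to the modular
law for $X_{G(\mm)}(x;q)$.

\end{document}
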